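\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Coulomb gas proof of the limiting singular value distribution in the chiral two-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the chiral two-matrix model with a polynomial potential $V$ and the quadratic potential $W(y)=y^2/2+\alpha y$. Delvaux, Geudens and Zhang proved that the mean density of the squared singular values converges to the first component of the solution of a vector equilibrium problem. Their proof is a steepest descent analysis of a $4\times4$ Riemann--Hilbert problem, valid in the regular cases and for sizes divisible by three.

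We give a short proof that needs neither restriction and uses no Riemann--Hilbert problem. The squared singular values turn out to be one of three types of particles in a Coulomb gas, whose energy is the functional of the equilibrium problem. We also obtain a large deviation principle and sine kernel universality.
\end{abstract}

\tableofcontents

\section{Introduction}

The chiral two-matrix model of Akemann, Damgaard, Osborn and Splittorff \cite{ADOS} is the probability measure proportional to
\[
\exp\bigl(-n\operatorname{Tr}\bigl(V(\Phi_1^*\Phi_1)+W(\Phi_2^*\Phi_2)-\tau(\Phi_1^*\Phi_2+\Phi_2^*\Phi_1)\bigr)\bigr)\ud\Phi_1\ud\Phi_2
\]
on pairs of complex $n\times(n+\nu)$ matrices. Throughout, $V$ is a nonconstant polynomial with positive leading coefficient, $\tau>0$, and
\[
W(y)=y^2/2+\alpha y,\qquad \alpha\in\R .
\]
With $w_n(x,y)=(xy)^{\nu/2}I_\nu(2\tau n\sqrt{xy})e^{-n(V(x)+W(y))}$, the squared singular values of $\Phi_1$ have a joint density proportional to
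\begin{equation}\label{jpdf}
\Delta(x)\det\Bigl[\int_0^\infty y^{l}\,w_n(x_i,y)\ud y\Bigr]_{1\le i\le n,\ 0\le l<n},
\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{equation}
We allow any real $\nu>-1$ in \eqref{jpdf}. The correlation functions of this process are $\det[K_n(x_i,x_j)]$, where $K_n$ is the kernel built from the biorthogonal polynomials for $w_n$.

Delvaux, Geudens and Zhang \cite[Theorem~2.6]{DGZ} identified the limit of $\frac1nK_n(x,x)$, following the work on the non-chiral model in \cite{DK,DKM}. This theorem is the goal of Sections~4 and~5 of \cite{DGZ}, which make up most of that paper. The proof requires the structure of the equilibrium measures from \cite{DKM}, a Szeg\H o function on a four-sheeted Riemann surface, and local parametrices for five different phases. We reprove the theorem without any of these. The triple scaling limit \cite[Theorem~2.8]{DGZ} is a separate result, which we do not treat.

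The closest earlier work is that of Hardy and Kuijlaars \cite{HK2} on a non-centered Wishart matrix. Using the Nikishin structure of Bessel weights and a determinant computation from \cite{CVA,Kui}, they obtain a gas with two types of particles, one of which lives on the zeros of a Bessel function. They then prove a large deviation principle by means of the compactification in \cite{HK1}. We follow this plan. Its extension to the two-matrix model is listed as an open problem in \cite{DKM,HK1,HK2}. A large deviation approach of another kind, through spherical integrals, is found in \cite{GH}.

What has to be supplied is a Nikishin structure with three levels. It comes from a second function $v$, dual to the basic weight, and from a formula that writes $|v|^2$ as the integral of a positive function. The change of variables behind this formula is borrowed from the theory of hyperbolically completely monotone functions \cite{Bon}. The gas also exhibits \eqref{jpdf} as a mixture of ordinary orthogonal polynomial ensembles. This lets us pass from weak to pointwise convergence with the classical ladder equation \cite{CI}. The idea of freezing the coefficients of that equation appears in \cite{KF}, and bounds on the derivative of the density are used in a similar way in \cite{PS}.

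\section{Statement of results}

\subsection{Vector equilibrium problem}

We write out the input data of \cite{DGZ,DKM}. Let $\R^+=[0,\infty)$ and $\R^-=(-\infty,0]$. For $x\ge0$ put
\[
\Theta_x(\zeta)=2\tau\sqrt x\,\zeta-W(\zeta^2),\qquad \theta_1(x)=\max_{\zeta\in\R}\Theta_x(\zeta),\qquad V_1=V-\theta_1 .
\]
The critical points of $\Theta_x$ are the roots of
\begin{equation}\label{cubic}
\zeta^3+\alpha\zeta=\tau\sqrt x .
\end{equation}
If $\alpha<0$ and $x<x^*:=-4\alpha^3/(27\tau^2)$, there are three real roots, with critical values $\theta_1\ge\theta_2\ge\theta_3$, and we put $V_3(x)=\theta_2-\theta_3$. Otherwise $V_3(x)=0$. Thus $V_3$ is continuous with compact support. The measure $\sigma_2$ on $\R^-$ has density $\tau\Re\zeta/(\pi\sqrt{|x|})$, where $\zeta$ is a root of \eqref{cubic} with largest real part. Its total mass is infinite.

Let $I(\mu,\mu')=-\iint\log|x-y|\ud\mu(x)\ud\mu'(y)$ and $I(\mu)=I(\mu,\mu)$. We denote by $\vec\mu=(\mu_1,\mu_2,\mu_3)$ the minimizer of
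\[
E(\vec\nu)=\sum_{j=1}^3I(\nu_j)-\sum_{j=1}^2I(\nu_j,\nu_{j+1})+\int V_1\ud\nu_1+\int V_3\ud\nu_3 .
\]
Here $\nu_1,\nu_2,\nu_3$ are measures of finite energy on $\R^+,\R^-,\R^+$, with masses $1,\frac23,\frac13$, and $\nu_2\le\sigma_2$.

\subsection{Limiting mean density}

Part (a) of our main theorem contains \cite[Theorem~2.6]{DGZ}, in both its weak and its pointwise form.

\begin{theorem}\label{main}
Let $V$, $\alpha$, $\tau>0$ and $\nu>-1$ be arbitrary, and let $n\to\infty$ through all integers.

(a) The measures $\frac1nK_n(x,x)\ud x$ converge weakly to $\mu_1$. Moreover, $\mu_1$ has a continuous density $\rho_1$ on $(0,\infty)$, and
\[
\tfrac1nK_n(x,x)\to\rho_1(x)\qquad\text{locally uniformly for }x>0 .
\]

(b) For $x_0>0$ and $\xi_1,\dots,\xi_k\in\R$,
\[
\det\Bigl[\frac1nK_n\Bigl(x_0+\frac{\xi_i}n,x_0+\frac{\xi_j}n\Bigr)\Bigr]\to
\det\Bigl[\frac{\sin\pi\rho_1(x_0)(\xi_i-\xi_j)}{\pi(\xi_i-\xi_j)}\Bigr].
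\]
\end{theorem}

The dilation $x\mapsto\tau^2x$ changes $V$ into another polynomial and adds a constant to $E$. We therefore take $\tau=1$ from now on.

\subsection{A Coulomb gas with three types of particles}

Let $\phi(z)=\sum_{k\ge0}z^k/(k!\,\Gamma(k+\nu+1))$, and define
\[
u_l(z)=\int_0^\infty y^{\nu+l}\phi(n^2zy)e^{-nW(y)}\ud y,\qquad
v_l(z)=\int_0^\infty y^{\nu+l}e^{-nW(y)+nz/y}\ud y ,
\]
the latter for $\Re z<0$. We write $u=u_0$ and $v=v_0$. The entries of the determinant in \eqref{jpdf} are $n^\nu x_i^\nu e^{-nV(x_i)}u_l(x_i)$.

We will see that the zeros of $u$ form a set $\Lambda\subset(-\infty,0)$. We will also see that $v$ continues to $\C\setminus\R^+$, with nonzero boundary values $v_+$ from above on $(0,\infty)$. Put
\[
\ud m_1=x^\nu u(x)e^{-nV(x)}\ud x,\qquad m_2=\sum_{s\in\Lambda}|s|\,\delta_s,\qquad
\ud m_3=\frac{t^\nu u(t)}{|v_+(t)|^2}\ud t ,
\]
where $m_1$ and $m_3$ live on $\R^+$. Let $\Delta(x,s)=\prod_{i,j}(x_i-s_j)$.

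\begin{theorem}\label{gas}
The density \eqref{jpdf} is the $x$-marginal of the probability measure
\begin{equation}\label{eq:gas}
\frac1{Z_n}\,\frac{\Delta(x)^2\Delta(s)^2\Delta(t)^2}{\Delta(x,s)\,\Delta(t,s)}
\prod_{i=1}^n\ud m_1(x_i)\prod_{j=1}^{N_2}\ud m_2(s_j)\prod_{k=1}^{N_3}\ud m_3(t_k),
\end{equation}
where $N_2=\lfloor 2n/3\rfloor$ and $N_3=\lfloor(n+1)/3\rfloor$.
\end{theorem}

Consider the empirical measures
\[
L=(L_1,L_2,L_3)=\Bigl(\tfrac1n\sum\delta_{x_i},\ \tfrac1n\sum\delta_{s_j},\ \tfrac1n\sum\delta_{t_k}\Bigr).
\]
We view $L$ in the weakly compact space $\mathcal M$ of triples of measures of mass at most $1$ on $[0,\infty]$, $[-\infty,0]$, $[0,\infty]$. Let $\mathcal A\subset\mathcal M$ be the closed subset where the masses are $1,\frac23,\frac13$ and $\nu_2\le\sigma_2$ on $\R^-$.

Following \cite{HK1}, put $\br x=\sqrt{1+x^2}$ and
\[
d(x,y)=\frac{|x-y|}{\br x\br y}=|\sin(\arctan x-\arctan y)|.
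\]
This is the Euclidean distance on a circle of diameter $1$. Let $J$ be defined like $I$, with $d(x,y)$ in place of $|x-y|$, and let $\tilde V_1=V_1-\frac43\log\br x$. For $\vec\nu\in\mathcal A$ with all $J(\nu_j)$ finite, put
\[
\E(\vec\nu)=\sum_{j=1}^3J(\nu_j)-\sum_{j=1}^2J(\nu_j,\nu_{j+1})+\int\tilde V_1\ud\nu_1+\int V_3\ud\nu_3 .
\]
Put $\E=+\infty$ elsewhere on $\mathcal M$. Because of the values of the masses, $\E=E$ whenever the integrals in $E$ converge absolutely.

\begin{theorem}\label{ldp}
The functional $\E$ is lower semicontinuous, and $\vec\mu$ is its only minimizer. Under \eqref{eq:gas}, $L$ satisfies a large deviation principle with speed $n^2$ and rate function $\E-\E(\vec\mu)$. In particular, $L\to\vec\mu$ in probability.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{s:uv} establishes exact properties of $u$ and $v$, from which Theorem~\ref{gas} follows in Section~\ref{s:gas}. In Section~\ref{s:asy} we recover $V_1,\sigma_2,V_3$ from $m_1,m_2,m_3$. Theorems~\ref{ldp} and~\ref{main} are proved in Sections~\ref{s:ldp} and~\ref{s:main}. No result of \cite{DGZ} or \cite{DKM} is used in the proofs.

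\section{The functions $u$ and $v$}\label{s:uv}

Replacing $y,z,\alpha$ by $n^{-1/2}y$, $n^{-3/2}z$, $n^{-1/2}\alpha$ removes $n$ from $u_l$ and $v_l$, up to the factor $n^{-(\nu+l+1)/2}$. In the proofs of this section we therefore set $n=1$ in these functions. We use the Bessel equation $z\phi''+(\nu+1)\phi'=\phi$ and the estimate
\begin{equation}\label{phi}
\phi(r)\asymp(1+r)^{-\nu/2-1/4}e^{2\sqrt r},\qquad r\ge0 .
\end{equation}

\subsection{Differential relations}

Part (a) of the next lemma is a variant of \cite[Theorem~2.1]{DGZ}.

\begin{lemma}\label{rel}
(a) The first $n$ functions in the list
\[
u,\ u_1,\ zu',\quad zu,\ zu_1,\ z^2u',\quad z^2u,\ \dots
\]
arise from $u_0,\dots,u_{n-1}$ by an invertible triangular transformation.

(b) The functions $v,v_1$ continue analytically along every path in $\C\setminus\{0\}$, and
\begin{equation}\label{key}
zu''+(\nu+1)u'=n^2u_1,\qquad zu'v'=n^2(u_1v-uv_1).
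\end{equation}
\end{lemma}

\begin{proof}
We have $z\partial_z\phi(zy)=y\partial_y\phi(zy)$ and $z\phi(zy)=y^{-\nu}\partial_y\bigl(y^{\nu+1}\partial_y\phi(zy)\bigr)$. Integrating by parts gives
\[
zu'=u_2+\alpha u_1-(\nu+1)u,\qquad zu_l\in u_{l+3}+\operatorname{span}(u_0,\dots,u_{l+2}).
\]
There are no boundary terms, since $\nu>-1$. This proves (a).

The Bessel equation gives the first identity in \eqref{key}. Integration by parts also yields
\begin{equation}\label{sys}
u_1'=u-\alpha u',\qquad v_1'=v,\qquad zv''=\nu v'-\alpha v-v_1 .
\end{equation}
So $(v_1,v,v')$ solves a linear system whose only finite singularity is $0$. Next,
\[
(u_1v-uv_1-zu'v')'=v'(u_1-u'-zu'')-u'(\alpha v+v_1+zv'')=\nu u'v'-\nu u'v'=0 .
\]
As $z\uparrow0$, dominated convergence gives $zv'\to0$ and $v_l\to\Gamma(\nu+1)u_l(0)$ for $l=0,1$. Hence the constant $u_1v-uv_1-zu'v'$ is zero.
\end{proof}

Put $R=v'/v$. For $s<0$, the numbers $R(s)/n$ and $v_1(s)/v(s)$ are the means of $1/y$ and of $y$ under the probability density proportional to $y^\nu e^{-nW(y)+ns/y}$. In particular $R(s)>0$, and $R(s)\to0$ as $s\to-\infty$. By \eqref{key}, on the negative axis $u$ solves
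\begin{equation}\label{ode}
zu''+(\nu+1-zR)u'-n^2(v_1/v)\,u=0 .
\end{equation}

\subsection{The zeros of $u$}

The reality of the zeros is a statement of Lee--Yang type; compare \cite{SG} for $\nu=-1/2$.

\begin{lemma}\label{zeros}
The zeros of $u$ are negative and simple, $\sum_{s\in\Lambda}1/|s|<\infty$, and $u(z)=u(0)\prod_{s\in\Lambda}(1-z/s)$. For some constant $c$,
\begin{equation}\label{pf}
\frac{zu'(z)}{u(z)}=\sum_{s\in\Lambda}\frac z{z-s},\qquad
n^2\frac{u_1(z)}{u(z)}=c+\sum_{s\in\Lambda}\frac{z}{z-s}R(s).
\end{equation}
\end{lemma}

\begin{proof}
We use Laguerre's theorem \cite[\S8.6]{Tit}: if $h$ is a real entire function of order less than $2$ with only negative zeros, then $\sum h(k)z^k/k!$ has only negative zeros. Here $u(z)=\sum H(k+\nu+1)z^k/k!$, with
\[
H(\lambda)=\frac1{\Gamma(\lambda)}\int_0^\infty y^{\lambda-1}e^{-W(y)}\ud y=e^{\alpha^2/4}D_{-\lambda}(\alpha).
\]
Split the integral at $y=1$ and expand $e^{-W}$ on $[0,1]$. This shows that $H$ is entire of order at most $1$.

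The parabolic cylinder function $\psi=D_{-\lambda}$ solves $\psi''=(x^2/4+\lambda-1/2)\psi$, and $\psi\sim x^{-\lambda}e^{-x^2/4}$ as $x\to+\infty$. If $\psi(\alpha)=0$, integration by parts gives
\[
\int_\alpha^\infty|\psi'+x\psi/2|^2\ud x=-\lambda\int_\alpha^\infty|\psi|^2\ud x ,
\]
so $\lambda\le0$. Thus Laguerre's theorem applies to $h=H(\cdot+\nu+1)$. The zeros of $u$ are simple by \eqref{ode}. By \eqref{phi}, $u$ has order at most $2/3$. Hadamard's theorem now gives the product and the first expansion.

The two sides of the second expansion have the same poles and residues, since \eqref{key} gives $u_1(s)=sR(s)u'(s)$ for $s\in\Lambda$. With $T=u'/u$, the left side equals $z(T'+T^2)+(\nu+1)T$. As $\sum1/|s|<\infty$, there are arbitrarily large circles $|z|=r$ at distance at least $1$ from $\Lambda$. On them $|z-s|\ge|s|/(1+r)$, so both sides grow at most polynomially in $r$. Their difference is therefore a polynomial. On $\R^+$ we have $u_1>0$, $T'<0$ and $T\to0$, so both sides are $o(z)$ as $z\to+\infty$. Hence the difference is constant.
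\end{proof}

\subsection{A product formula for $v$}

Let $\kappa(r)=\int_0^\infty e^{-r(\xi+1/\xi)}\ud\xi/\xi$, which is twice the Macdonald function of order $0$ at $2r$. For $r>0$ it is decreasing, it satisfies $r\kappa'(r)\to-2$ as $r\to0$, and
\begin{equation}\label{kappa}
c(1+r)^{-1/2}\le e^{2r}\kappa(r)\le\sqrt{\pi/r}.
\end{equation}
We will also use that, for $t\ge0$ and $x,y>0$,
\begin{equation}\label{G}
G_t(x,y):=2\sqrt{xy}-W(y)-\frac{4(x-t)_+}y\ \le\ 2\sqrt{ty}-\alpha y-\frac{y^2}6-\frac{(x-t)_+}y .
\end{equation}
This follows from $\sqrt x\le\sqrt t+\sqrt{(x-t)_+}$ and $2\sqrt{ay}\le3a/y+y^2/3$.

\begin{lemma}\label{prod}
For $z\in\C\setminus\R^+$, and also for the boundary values at $z>0$,
\begin{equation}\label{eq:prod}
|v(z)|^2=n^{\nu+1}\int_0^\infty\!\!\int_0^\infty(xy)^\nu\phi(n^2xy)\,e^{-nW(y)-2n\Re(x-z)/y}\,
\kappa\Bigl(\frac{n|x-z|}y\Bigr)\ud x\ud y .
\end{equation}
In particular $v$ has no zeros there. For some constant $c_n\ge1$,
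\begin{equation}\label{stj}
R(z)=c_n\int_0^\infty\frac{\ud m_3(t)}{t-z}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Re z<0$, and write $v(z)v(\bar z)$ as an integral over $y_1,y_2>0$. Substitute
\[
y_1=\frac y{1+\xi},\qquad y_2=\frac y{1+1/\xi},\qquad b=2+\xi+\frac1\xi .
\]
Then $y_1y_2=y^2/b$, $W(y_1)+W(y_2)=W(y)-y^2/b$, and $\ud y_1\ud y_2=y\ud y\ud\xi/(b\xi)$. Hence
\[
|v(z)|^2=\iint y^{2\nu+1}b^{-\nu-1}e^{y^2/b}\;e^{-W(y)+(z(1+\xi)+\bar z(1+1/\xi))/y}\,\frac{\ud\xi}\xi\ud y .
\]
Termwise integration shows that
\[
y^{2\nu+1}b^{-\nu-1}e^{y^2/b}=\int_0^\infty(xy)^\nu\phi(xy)e^{-bx/y}\ud x .
\]
Insert this, and use $\int_0^\infty e^{-p\xi-\bar p/\xi}\ud\xi/\xi=\kappa(|p|)$ for $p=(x-z)/y$. We obtain \eqref{eq:prod} for $\Re z<0$.

Write $z=t+i\eta$ and $|x-z|=\sqrt{(x-t)^2+\eta^2}$. Let $(t,\eta)$ vary in a small complex neighborhood of a real point with $z\notin\R^+$. For all $x\ge0$ we then have $\Re|x-z|\ge c>0$ and $\Re(x-t+|x-z|)\ge2(x-C)_+$. By \eqref{phi}, \eqref{kappa}, \eqref{G} and $|\kappa(r)|\le\kappa(\Re r)$, the integral converges uniformly in this neighborhood. So both sides of \eqref{eq:prod} are real analytic on $\C\setminus\R^+$, and they agree there. The boundary case follows by monotone convergence as $\eta\downarrow0$.

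Now differentiate \eqref{eq:prod} in $\eta$. With $r=|x-z|/y$,
\[
2\Im(\bar vv')=\iint(xy)^\nu\phi(xy)e^{-W(y)-2(x-t)/y}\,|r\kappa'(r)|\,\frac{\eta}{(x-t)^2+\eta^2}\ud x\ud y .
\]
Thus $R$ maps the upper half plane into itself. It is also positive on $(-\infty,0)$ and vanishes at $-\infty$. Such a function has the form $\int\ud m(t)/(t-z)$ for a positive measure $m$ on $\R^+$ \cite[Appendix]{KN}. There is no atom at $0$, because $zR(z)\to0$ as $z\uparrow0$. On $(0,\infty)$ the density of $m$ is $\Im(\overline{v_+}v_+')/(\pi|v_+|^2)$.

Eliminating $v_1$ from \eqref{key} and \eqref{sys} gives, on $(0,\infty)$, the real equation
\[
v''-\Bigl(\frac\nu z+\frac{u'}u\Bigr)v'+\frac{u_1+\alpha u}{zu}\,v=0 .
\]
By Abel's formula for the Wronskian, $\Im(\overline{v_+}v_+')=\pi c_1t^\nu u(t)$ for a constant $c_1$. In the integral for $2\Im(\bar vv')$, put $x=t+\eta\xi$ and let $\eta\downarrow0$. Fatou's lemma gives $c_1\ge1$. For general $n$, the rescaling gives $c_n\ge n^{\nu+1}\geq1$.
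\end{proof}

\section{Proof of Theorem~\ref{gas}}\label{s:gas}

We apply the computation of \cite{CVA,Kui} twice. For $N$ points $x_i$ and $M\le N$ points $s_j$, the Cauchy--Vandermonde identity reads
\begin{equation}\label{cv}
\det\Bigl[x_i^k\ (0\le k<N-M)\ \Big|\ \frac1{x_i-s_j}\ (1\le j\le M)\Bigr]=\pm\frac{\Delta(x)\Delta(s)}{\Delta(x,s)} .
\end{equation}
Let $n_0=\lceil n/3\rceil$, $n_1=N_3$ and $n_2=\lfloor n/3\rfloor$, so that $n_1+n_2=N_2=n-n_0$. Below, $\propto$ means equality up to a nonzero constant factor.

By Lemma~\ref{rel}(a) and \eqref{pf}, $\det[u_l(x_i)]/\prod u(x_i)$ is proportional to the determinant with columns
\[
x^k\ \ (k<n_0),\qquad \sum_{s\in\Lambda}\frac{x^{k+1}}{x-s}\ \ (k<n_2),\qquad
\sum_{s\in\Lambda}\frac{x^{k+1}}{x-s}R(s)\ \ (k<n_1).
\]
Take the sums outside the determinant. We may then replace $x^{k+1}/(x-s)$ by $s^{k+1}/(x-s)$, because the difference is a polynomial in $x$ of degree $k<n_0$. Apply \eqref{cv} and symmetrize in the $s_j$. This gives
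\[
\frac{\det[u_l(x_i)]}{\prod u(x_i)}\propto\int\frac{\Delta(x)\Delta(s)}{\Delta(x,s)}
\det\bigl[s_j^k\ (k<n_2)\ \big|\ s_j^kR(s_j)\ (k<n_1)\bigr]\prod_j\ud m_2(s_j).
\]
In the inner determinant insert \eqref{stj} and repeat these steps. We may replace $s^k/(t-s)$ by $t^k/(t-s)$, because $k-1<n_2$. So the inner determinant is proportional to
\[
\int\frac{\Delta(s)\Delta(t)^2}{\Delta(t,s)}\prod_k\ud m_3(t_k).
\]
Multiplying by $\Delta(x)\prod x_i^\nu u(x_i)e^{-nV(x_i)}$ gives \eqref{eq:gas}. Its density is nonnegative, and $Z_n$ is finite because \eqref{jpdf} is integrable.\qed

\section{Asymptotics of the weights}\label{s:asy}

\begin{lemma}\label{asy}
The following hold as $n\to\infty$.

(a) $\frac1n\log u\to\theta_1$ locally uniformly on $\R^+$. For each $\delta>0$ there is $C_\delta$ such that, for large $n$, both $\log u(x)$ and $xu'(x)/u(x)$ are at most $n(C_\delta+\delta x)$ on $\R^+$.

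(b) $\frac1n\sum_{s\in\Lambda}\delta_s\to\sigma_2$ vaguely on $\R^-$.

(c) On each compact subset of $(-\infty,0)$ we have $R=O(n)$, and the points of $\Lambda$ are at least $c/n$ apart.

(d) The density of $m_3$ is at most $t^\nu e^{-nV_3(t)+o(n)}$, uniformly for bounded $t>0$. Equality holds uniformly on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
(a) The limit follows from \eqref{phi} by Laplace's method. Let $\zeta_1(x)$ be the positive root of \eqref{cubic}. The function
\[
T_n(x)=\frac{u'(x)}{nu(x)}=\frac1n\sum_{s\in\Lambda}\frac1{x-s}
\]
is decreasing, so $\log u$ is concave. Hence $T_n(x)\to\theta_1'(x)=\zeta_1(x)/\sqrt x$ for $x>0$. Choose $M$ with $\theta_1'(M)<\delta$. For large $n$ we have $T_n\le\delta$ on $[M,\infty)$, while $\log u$ and $xT_n(x)$ are increasing. This gives both bounds.

(b) For $x\in\C\setminus\R^-$, equation \eqref{cubic} has no purely imaginary root. So exactly one root has positive real part, as is the case for large $x>0$, and this root is the analytic continuation of $\zeta_1$. By the continuity theorem for Stieltjes transforms, the measures converge vaguely to the measure with transform $\zeta_1(z)/\sqrt z$. Since $\zeta_1$ is locally bounded, Stieltjes inversion identifies this measure as $\sigma_2$.

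(c) For $s$ in a compact subset of $(-\infty,0)$, the probability density proportional to $y^\nu e^{-nW(y)+ns/y}$ concentrates exponentially on a compact subset of $(0,\infty)$. So $R/n$ and $v_1/v$ are bounded, and \eqref{ode} gives $|u''|\le C(n|u'|+n^2|u|)$. Let two zeros be at distance $h$, and let $M$ be the maximum of $|u'|$ between them. There $|u|\le hM$, and $u'$ vanishes somewhere. Hence $M\le C(nh+n^2h^2)M$, and $h\ge c/n$.

(d) Take $z=t>0$ in \eqref{eq:prod}. By \eqref{phi} and \eqref{kappa}, the integrand is $(xy)^\nu e^{nG_t(x,y)}$ times a factor of polynomial size, with at worst the singularity $|x-t|^{-1/2}$. Restricting to a small box where $G_t$ is close to its supremum gives
\[
\log|v_+(t)|^2\ge n\sup G_t-o(n)
\]
uniformly for bounded $t$. The reverse inequality, on compact subsets of $(0,\infty)$, follows from $e^{nG_t}\le e^{(n-1)\sup G_t}e^{G_t}$ and \eqref{G}. In view of (a), it remains to show that
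\begin{equation}\label{supG}
\sup G_t=\theta_1(t)+V_3(t).
\end{equation}
For $t=0$ both sides equal $\min(\alpha,0)^2$. Let $t>0$. The supremum over $x\le t$ is $\theta_1(t)>0$. By \eqref{G}, a larger value can only be attained at a critical point with $x>t$.

The critical point equations give $y=2\eta$ and $x=\eta^3/2$, where $\eta>0$ and $\eta^2(\eta+\alpha)+t=0$. Equivalently, $\eta=-\sqrt t/\zeta=-\zeta^2-\alpha$, where $\zeta$ is a negative root of $\zeta^3+\alpha\zeta=\sqrt t$. The condition $x>t$ becomes $3\zeta^2+\alpha<0$. So there is such a point exactly when $\alpha<0$ and $t<x^*$, and $\zeta$ is then the local minimum of $\Theta_t$.

At any root of the cubic, $\Theta_t(\zeta)=\sqrt t\,\zeta+\zeta^4/2$. Summing over the roots gives $\theta_1+\theta_2+\theta_3=\alpha^2$. The critical value of $G_t$ is therefore
\[
-\eta^2-2\alpha\eta+2t/\eta=\alpha^2-\zeta^4-2\sqrt t\,\zeta=\alpha^2-2\theta_3=\theta_1+\theta_2-\theta_3 .
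\]
This proves \eqref{supG}.
\end{proof}

\section{Proof of Theorem~\ref{ldp}}\label{s:ldp}

Neighboring types of particles attract each other, and they can meet at $0$ and at $\infty$. We control this with two evident properties of the distance $d$, valid for $r\le1/2$.
\begin{itemize}
\item[(i)] Two points on opposite half-lines at distance less than $r$ are both within $r$ of $0$, or both within $r$ of $\infty$.
\item[(ii)] These two neighborhoods are disjoint. Two points on the same half-line and in the same neighborhood are at distance less than $r$.
\end{itemize}

\subsection{The energy functional}

For $0<\eps<1/2$, define $\E_\eps$ on all of $\mathcal M$ by the formula for $\E$, with $d$ replaced by $\max(d,\eps)$ and $\tilde V_1$ by $\tilde V_{1,\eps}=\min(\tilde V_1,1/\eps)$. It is continuous. Call $\vec\nu\in\mathcal A$ \emph{tame} if its components have bounded densities and compact supports in $\R\setminus\{0\}$.

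\begin{lemma}\label{energy}
(a) On $\mathcal A$ we have $\E_\eps\uparrow\E$ as $\eps\downarrow0$.

(b) Every $\vec\nu$ with $\E(\vec\nu)<\infty$ is a limit of tame triples $\vec\nu^{\,k}$ with $\limsup E(\vec\nu^{\,k})\le\E(\vec\nu)$.

(c) $\E$ is lower semicontinuous, and $\vec\mu$ is its only minimizer.
\end{lemma}

\begin{proof}
(a) Let $p_{jk}(r)=(\nu_j\otimes\nu_k)\{d<r\}$. The quadratic part of $\E_\eps$ is
\[
\int_\eps^1(p_{11}+p_{22}+p_{33}-p_{12}-p_{23})\frac{\ud r}r .
\]
For $r\le1/2$, properties (i), (ii) and Cauchy--Schwarz give $p_{12}\le\sqrt{p_{11}p_{22}}$ and $p_{23}\le\sqrt{p_{22}p_{33}}$. So the bracket is at least $\frac14(p_{11}+p_{22}+p_{33})$. It follows that $\E_\eps$ increases, and that it tends to $+\infty$ if some $J(\nu_j)$ is infinite. Otherwise the mutual energies are finite, and the limit is $\E$.

(b) Restrict each $\nu_j$ to $1/M\le|x|\le M$. Restore the lost mass with a multiple of a fixed measure that has bounded density and compact support in the open half-line. For $j=2$, choose this measure below $\sigma_2-\nu_2$. As $M\to\infty$ the lost mass tends to $0$, and every term of $\E$ converges by monotone convergence. Now convolve $\nu_1$ and $\nu_3$ with the uniform distribution on a short interval. By convexity this does not increase $I(\nu_1)$ or $I(\nu_3)$. The other terms of $E$ change continuously, since the supports stay away from $0$.

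(c) By (a), $\E$ is lower semicontinuous, so it has a minimizer. If $\vec\delta$ is the difference of two triples of finite energy, the quadratic part of $\E$ at $\vec\delta$ is
\[
\tfrac12\bigl(J(\delta_1)+J(\delta_1-\delta_2)+J(\delta_2-\delta_3)+J(\delta_3)\bigr).
\]
A nonzero, compactly supported signed measure in the plane with zero mass and finite energy has positive energy \cite[Lemma~I.1.8]{ST}. So $\E$ is strictly convex where it is finite, and the minimizer is unique. By (b), $\inf E=\min\E$, so this minimizer is $\vec\mu$.
\end{proof}

\subsection{Upper bound}

Let $D$ be the quotient of the $\Delta$'s in \eqref{eq:gas}, with every distance replaced by $d$. Let $D_\eps$ be the same with $\max(d,\eps)$. The original quotient equals
\[
D\prod\br{x_i}^{\gamma_1}\prod\br{s_j}^{\gamma_2}\prod\br{t_k}^{\gamma_3}.
\]
Here $\gamma_1=\frac43n+O(1)$, and $(\gamma_2,\gamma_3)$ is $(-2,-2)$, $(-3,-2)$ or $(-3,-1)$ for $n\equiv0,1,2\pmod3$ respectively. We may assume that particles of the same type are distinct.

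Let $P_{jk}(r)$ count the ordered pairs of distinct particles, of types $j$ and $k$, at distance less than $r$. Then
\[
\log\frac D{D_\eps}=\int_0^\eps(P_{12}+P_{23}-P_{11}-P_{22}-P_{33})\frac{\ud r}r .
\]
Let $a_j$ and $b_j$ count the particles of type $j$ within $r$ of $0$ and of $\infty$. Integers $a,a'\ge0$ satisfy $(a-a')^2\ge|a-a'|$, that is,
\[
aa'\le\tbinom a2+\tbinom{a'}2+\min(a,a').
\]
By (i) and (ii), the bracket in the integral is therefore at most $2a_2+b_1+\min(b_2,b_3)$. Now $1/d(x,\infty)=\br x$, and by Lemmas~\ref{zeros} and~\ref{asy}(a),
\[
\prod_j\frac1{d(s_j,0)}\le\prod_{s\in\Lambda}\Bigl(1+\frac1{|s|}\Bigr)=\frac{u(1)}{u(0)}=e^{O(n)} .
\]
Consequently
\[
D\le D_\eps\,e^{O(n)}\prod\br{x_i}\cdot\min\Bigl(\prod\br{s_j},\prod\br{t_k}\Bigr).
\]
For fixed $\eps$ we have $\log D_\eps=-n^2\E_\eps(L)+n\sum\tilde V_{1,\eps}(x_i)+n\sum V_3(t_k)+O(n)$. So $Z_n$ times the measure \eqref{eq:gas} is at most $e^{-n^2\E_\eps(L)+O(n)}$ times a product of copies of
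\[
\br x^{\gamma_1+1}e^{n\tilde V_{1,\eps}(x)}\ud m_1(x),\qquad \br s^{-2}\ud m_2(s),\qquad \br t^{-1}e^{nV_3(t)}\ud m_3(t).
\]

Each of these measures has mass at most $e^{o(n)}$. For the first, use the limit in Lemma~\ref{asy}(a) on a large interval $[0,M]$. Beyond $M$, use the bound on $\log u$ and the fact that $V$ grows at least linearly. The second has mass at most $2u'(1)/u(1)=O(n)$. For the third, use Lemma~\ref{asy}(d) on the support of $V_3$. Elsewhere use $\int\ud m_3/(1+t)\le R(-1)=O(n)$, which follows from \eqref{stj}.

By Lemma~\ref{asy}(b), all limit points of possible values of $L$ lie in $\mathcal A$. For closed $F\subset\mathcal M$ we obtain
\begin{equation}\label{upper}
\limsup\frac1{n^2}\log\bigl(Z_n\mathbb P(L\in F)\bigr)\le-\sup_\eps\inf_{F\cap\mathcal A}\E_\eps=-\inf_F\E .
\end{equation}
The last equality holds by compactness and Lemma~\ref{energy}(a).

\subsection{Lower bound}

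Let $O\subset\mathcal M$ be open and let $\vec\nu\in O$ be tame. Place the $x_i$ and $t_k$ at the quantiles of $\nu_1$ and $\nu_3$. Since $\nu_2\le\sigma_2$, Lemma~\ref{asy}(b) lets us choose $N_2$ distinct points $s_j\in\Lambda$, in a fixed compact subset of $(-\infty,0)$, with $L_2\to\nu_2$. (Take about $n\nu_2(U)$ zeros from each interval $U$ of a fine partition, and correct the total by $o(n)$.)

Points of the same type are then at least $c/n$ apart, by the bounded densities and Lemma~\ref{asy}(c). Let each $x_i$ and $t_k$ move by at most $c/(3n)$. These configurations have volume $e^{-O(n\log n)}$, and $L\to\vec\nu$ uniformly on them. Because of the separation, the pairs of the same type at distance less than $\delta$ contribute $O(\delta\log(1/\delta))$ to the normalized logarithmic energies, uniformly in $n$. So these energies converge to $I(\nu_j)$. The mutual energies converge too, since all points stay away from $0$.

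The atoms of $m_2$ that we use are bounded below. With Lemma~\ref{asy}(a) and (d) we get $Z_n\mathbb P(L\in O)\ge e^{-n^2E(\vec\nu)-o(n^2)}$. By Lemma~\ref{energy}(b),
\begin{equation}\label{lower}
\liminf\frac1{n^2}\log\bigl(Z_n\mathbb P(L\in O)\bigr)\ge-\inf_O\E .
\end{equation}
Taking $F=O=\mathcal M$ gives $n^{-2}\log Z_n\to-\E(\vec\mu)$. Together with \eqref{upper} and \eqref{lower}, this proves Theorem~\ref{ldp}.\qed

\section{Proof of Theorem~\ref{main}}\label{s:main}

The weak convergence is immediate from Theorem~\ref{ldp}. For the local statements we condition on the set $S=\{s_1,\dots,s_{N_2}\}$. By \eqref{eq:gas} and Lemma~\ref{zeros}, the $x_i$ then form the orthogonal polynomial ensemble with weight
\[
w(x)=x^\nu e^{-nV(x)}\prod_{s\in\Lambda\setminus S}(1-x/s),\qquad x>0 .
\]
Let $\pi_k$ be the orthonormal polynomials for $w$, let $\psi_k=\pi_k\sqrt w$, and put $K^S(x,y)=\sum_{k<n}\psi_k(x)\psi_k(y)$. Averaging over $S$ gives
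\begin{equation}\label{mix}
\det[K_n(x_i,x_j)]=\mathbb E\det[K^S(x_i,x_j)] .
\end{equation}
With $a=\int x\psi_n\psi_{n-1}\ud x$ and $\Psi=\sqrt a\,(\psi_n,\psi_{n-1})^T$, the Christoffel--Darboux formula reads
\[
K^S(x,y)=\frac{\det(\Psi(x),\Psi(y))}{x-y}.
\]
All bounds below are uniform in $S$ and in large $n$.

\subsection{The ladder equation}

\begin{lemma}\label{ladder}
We have $\int_0^\infty|\Psi|^2\ud x\le C$ and $\Psi'=nA\Psi$, where $A(x)$ is a real traceless matrix. Both $A$ and $A'$ are bounded on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $xw'/w=\nu-ng$, where
\[
g(x)=xV'(x)-\frac1n\sum_{s\in\Lambda\setminus S}\frac x{x-s}.
\]
Integrating $(x\pi_j\pi_kw)'$ over $\R^+$ gives
\[
n\int g\psi_k^2=2k+\nu+1,\qquad \int x\pi_k'\pi_jw=n\int g\psi_j\psi_k\quad(j<k).
\]
Let $q=\deg V$. Lemma~\ref{asy}(a) gives $g(x)\ge cx^q-C$. So $\int x^q\psi_k^2\le C$ for $k\le n$. Hence $a\le C$ and $\int(1+x^q)|\Psi|^2\le C$.

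The same two identities give the expansions of $x\pi_n'$ and $x\pi_{n-1}'$ in the $\pi_j$. They can be written as
\[
\frac xn\Psi'(x)=\Bigl(1+\frac\nu{2n}-\frac{g(x)}2\Bigr)\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Psi(x)
-\int_0^\infty\frac{g(x)-g(y)}{x-y}\det(\Psi(x),\Psi(y))\,\Psi(y)\ud y .
\]
This defines $A$. It is traceless, because the map $e\mapsto\det(e,\Psi(y))\Psi(y)$ is nilpotent.

For $\Re x>0$ and $y\ge0$, the divided difference of $x/(x-s)$ has modulus at most $1/(\Re x-s)$. So the divided difference of $g$ is $O(1+y^q)$, locally uniformly in $\Re x>0$. Thus $A$ is analytic and locally bounded in this half plane, and so is $A'$.
\end{proof}

\subsection{Equicontinuity of the conditional densities}

Put $\rho^S(x)=\frac1nK^S(x,x)$.

\begin{lemma}\label{equi}
The functions $\rho^S$ are bounded on compact subsets of $(0,\infty)$. If $x_n,x_n'\to x_0>0$ and $S=S_n$ is arbitrary, then $\rho^S(x_n)-\rho^S(x_n')\to0$, and for $\xi\in\R$,
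\begin{equation}\label{sine}
\frac1nK^S\Bigl(x_n+\frac\xi n,x_n\Bigr)-\frac{\sin(\pi\rho^S(x_n)\xi)}{\pi\xi}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the superscript $S$. Since $A^2=-(\det A)I$, we have
\[
\rho=\det(A\Psi,\Psi),\qquad \rho'=\det(A'\Psi,\Psi).
\]
So $\rho+|\rho'|\le C|\Psi|^2$ locally. As $|\Psi|^2$ has bounded integral, $\rho$ is locally bounded. Passing to a subsequence, we may assume that $A(x_0)\to A_0$ and $\rho(x_n)\to\rho_*$.

For bounded $\xi$, Lemma~\ref{ladder} gives
\[
\Psi(x_n+\xi/n)=\bigl(e^{\xi A(x_n)}+O(|\xi|/n)\bigr)\Psi(x_n).
\]
For $e\ne0$, the function $e^{\xi A_0}e$ is a nonzero exponential polynomial, so it is not in $L^2(\R)$. Since $\int|\Psi(x_n+\xi/n)|^2\ud\xi\le Cn$, it follows that $|\Psi(x_n)|^2=o(n)$. Let $\omega^2=\det A_0$. From $e^{\xi A_0}=\cos(\omega\xi)I+\omega^{-1}\sin(\omega\xi)A_0$ and the same formula for $A(x_n)$, we obtain
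\[
f_n(\xi):=\frac1nK\Bigl(x_n+\frac\xi n,x_n\Bigr)=\frac{\det(\Psi(x_n+\xi/n),\Psi(x_n))}\xi\ \to\ \rho_*\frac{\sin\omega\xi}{\omega\xi},
\]
locally uniformly in $\xi$. The reproducing property of $K$ says that $\int f_n^2\ud\xi=\rho(x_n)$.

Suppose $\det A_0\le0$. Then $\sin(\omega\xi)/(\omega\xi)\ge1$ on $\R$, so Fatou's lemma forces $\rho_*=0$. The same argument gives $\rho(x_n')\to0$, and both claims follow.

Suppose $\det A_0>0$, and take $\omega>0$. The quadratic form $e\mapsto\det(Ae,e)$ has determinant $\det A$. It is therefore uniformly definite on a fixed neighborhood of $x_0$. There $|\Psi|^2\le C\rho\le C'$, so $\rho'$ is bounded. This gives the first claim. Moreover $|f_n(\xi)|\le C|\Psi(x_n+\xi/n)|/|\xi|$. Splitting the integral at the boundary of the neighborhood gives
\[
\int_{|\xi|>M}f_n^2\ud\xi\le C/M+C/n .
\]
We may thus pass to the limit in the reproducing property, and we find $\pi\rho_*^2/\omega=\rho_*$. So $\rho_*=0$ or $\omega=\pi\rho_*$, and \eqref{sine} holds in both cases.
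\end{proof}

\subsection{Conclusion of the proof}

By Lemma~\ref{equi}, the $\rho^S$ are locally bounded and asymptotically equicontinuous on $(0,\infty)$, uniformly in $S$. By \eqref{mix}, the same is true of $\frac1nK_n(x,x)=\mathbb E\rho^S(x)$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence that converges locally uniformly to a continuous function. The weak convergence identifies this function as the density of $\mu_1$. This proves (a).

For a continuous $f$ with compact support in $(0,\infty)$, Theorem~\ref{ldp} gives
\[
\int f\rho^S\ud x=\mathbb E\Bigl[\int f\ud L_1\,\Big|\,S\Bigr]\to\int f\rho_1\ud x\qquad\text{in probability}.
\]
Taking for $f$ a narrow bump at $x_0$ and using the equicontinuity, we get $\rho^S(x_0)\to\rho_1(x_0)$ in probability. Part (b) now follows from \eqref{mix}, \eqref{sine} and bounded convergence.\qed

\end{document}
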